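\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\dist}{dist}

\title{The largest monochromatic tight component of a $2$-edge-coloured complete $k$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two edges of a $k$-graph are in the same \emph{$t$-tight component} if they are linked by a sequence of edges in which neighbours share at least~$t$ vertices. Lichev and Luo asked how many $s$-sets of vertices must be covered by the edges of one monochromatic $t$-tight component of an edge-coloured complete $k$-graph. We determine the answer asymptotically for two colours and all~$k$, $t$ and~$s$.
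\end{abstract}

\section{Introduction}

The study of large monochromatic components starts from the observation that a graph or its complement is connected. Gy\'arf\'as~\cite{Gyarfas} extended this by showing that every colouring of the edges of~$K_n$ with $r \geq 2$ colours has a monochromatic component on at least $n/(r-1)$ vertices. Versions for hypergraphs were obtained by F\"uredi and Gy\'arf\'as~\cite{FG} and by Gy\'arf\'as and Haxell~\cite{GH}. More recently, attention has turned to components with many edges. Conlon and Tyomkyn~\cite{CT} showed that with two colours some monochromatic component contains a $(4/9-o(1))$-proportion of the edges of~$K_n$, which is best possible. For more colours, see~\cite{CLT}.

Lichev and Luo~\cite{LL} placed these questions in a common framework. Let $1 \leq t < k$ and $1 \leq s \leq k$. Declare two edges of a $k$-graph\footnote{A \emph{$k$-graph} is a hypergraph all of whose edges have size~$k$.} to be related if they share at least~$t$ vertices. The classes of the equivalence relation that this generates are the \emph{$t$-tight components}. For $t=k-1$ they are simply called \emph{tight components}, and they govern where a tight path or cycle can go. In an edge-coloured $k$-graph, a \emph{monochromatic $t$-tight component} is a $t$-tight component of one of the colour classes. Let $M(n,r,k,t,s)$ be the largest integer~$M$ such that every $r$-edge-coloured complete $k$-graph on~$n$ vertices has a monochromatic $t$-tight component whose edges cover\footnote{An edge \emph{covers} each of its subsets. So $s=1$ counts the vertices of a component and $s=k$ counts its edges.} at least~$M$ sets of size~$s$.

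Lichev and Luo determined $M(n,r,k,t,s)$ up to a factor that tends to~$1$ as the number of colours grows. Much less was known for two colours. They found a range of parameters in which one component covers all $s$-sets, and they resolved most of the case $k=3$. However, the number of edges in the largest monochromatic tight component remained undetermined already for $k=3$, and to our knowledge no general formula was known for larger~$k$.

We solve the two-colour problem asymptotically for all values of the parameters. Put $m=k-t$ and $\ell=2k-t-s$, and let
\begin{equation} \label{eq:h}
    h(k,t,s)= \min_{p \in [0,1],\ j \in \Z}\ \max_{i \in \Z}\ \Prob\bigl(im < \Bin(s,p)-j \leq im+\ell\bigr).
\end{equation}
Only the residue of~$j$ modulo~$m$ matters, so the minimum is attained.

\begin{theorem} \label{thm:main}
    Let $1 \leq t<k$ and $1 \leq s \leq k$ be fixed. Then
    \[
        M(n,2,k,t,s) = h(k,t,s)\binom{n}{s}+O(n^{s-1}).
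    \]
    Moreover, if $2s \leq k$, then $M(n,2,k,t,s)=\binom{n}{s}$ for all $n \geq k$.
\end{theorem}

For the number of edges in a tight component, the constant has a closed form.

\begin{corollary} \label{cor:tight}
    Let $k \geq 2$ and $j=\lceil k/2 \rceil$, and let
    \[
        h_k=\binom{k}{j}\frac{j^{j}(k+1-j)^{k-j}}{(k+1)^k}.
    \]
    Every $2$-edge-coloured complete $k$-graph on~$n$ vertices has a monochromatic tight component with at least $(h_k-O(1/n))\binom{n}{k}$ edges, and~$h_k$ cannot be replaced by a larger constant.
\end{corollary}

Thus $h_2=4/9$, $h_3=3/8$, $h_4=216/625$ and $h_k \sim \sqrt{2/(\pi k)}$. For odd~$k$, the same constant appears in a recent theorem of Lin, Wang, Zhang and Zhou~\cite{LWZZ} about uncoloured hypergraphs. Using isoperimetry in the Johnson graph, they show that a $k$-graph of density at least $1-h_k$ has a tight component of density at least $1/2-o(1)$. We do not use their result.

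The starting point of our proof is an idea of Lo and Pfenninger~\cite{LP}, who used it to cover almost all vertices with few monochromatic tight cycles (see also~\cite{Pfenninger}). They observed that closed walks among the edges of an almost complete $k$-graph can be filled in with triangles. By the argument that rules out a draw in Hex, it follows that any two red tight components which touch a blue one are separated by it~\cite[Lemma~3.6]{LP}. In other words, the monochromatic tight components are arranged in a tree. We prove this for $t$-tight components (Lemma~\ref{lem:tree}) and use the tree to turn the colouring problem into an isoperimetric one.

The isoperimetric problem concerns integer-valued Lipschitz functions of~$s$ independent variables, and we show that its extremal distributions are binomial. Results of this kind go back to Hoeffding~\cite{Hoeffding}, for sums of independent indicators, and to Harper~\cite{Harper}, who solved the vertex-isoperimetric problem for the continuous limit of Hamming graphs. Our argument is in their spirit. However, a bound on the boundary of a single set does not suffice here, and we have to control the two sides of a cut simultaneously. We give a self-contained proof of what we need.

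Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} proves the lower bound. In Section~\ref{sec:end}, we give the matching colourings and complete the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:tight}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Basics}

We write $[n]=\{1,\dots,n\}$. The integers $k,t,s$ are fixed throughout, and we set
\[
    m=k-t, \qquad q=k-s, \qquad \ell=m+q, \qquad h=h(k,t,s).
\]
Note that $m \geq 1$ and $q \geq 0$. From now on, a \emph{component} is a monochromatic $t$-tight component. For a component~$C$, we let $\partial C$ be the family of $s$-sets covered by its edges.

For sets $e,f$ of equal size, let $d(e,f)=|e \setminus f|$. The \emph{Johnson graph} $J(n,k)$ has the $k$-subsets of~$[n]$ as its vertices, with $e$ and~$f$ adjacent when $d(e,f)=1$. It is connected and~$d$ is its graph distance. Two $k$-sets of the same colour at distance at most~$m$ lie in the same component. For families $A$ and~$B$ of sets, $d(A,B)$ is the least distance between a member of~$A$ and a member of~$B$, and it is infinite if either family is empty.

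\subsection{Lipschitz functions and their laws}

Let $\Omega$ be a product of~$s$ finite probability spaces, in which points of probability zero are allowed. A function $f \colon \Omega \to \Z$ is \emph{Lipschitz} if changing one coordinate changes its value by at most~$1$. Let $\cL_s$ be the set of laws of all such functions, over all choices of~$\Omega$. Equivalently, $\cL_s$ consists of the laws of the Lipschitz functions $[0,1)^s \to \Z$ that are constant on the cells of some finite grid. The set~$\cL_s$ is closed under translation, it contains~$\cL_{s-1}$, and the support of each of its members has diameter at most~$s$.

For a law~$\nu$ on~$\Z$, we write $\nu(\leq y)$ and $\nu(>y)$ for its two tails at~$y$. For $i \in \Z$, we let
\[
    w_i(\nu)=\nu(\{im+1,\dots,im+\ell\}).
\]
A \emph{shifted binomial law} is the law of $\Bin(s,p)-j$ for some $p \in [0,1]$ and $j \in \Z$. It belongs to~$\cL_s$, and by~\eqref{eq:h} it satisfies $\max_i w_i(\nu) \geq h$. A law~$\nu'$ is \emph{wider} than~$\nu$ if
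\[
    \nu'(\leq -y) \geq \nu(\leq -y) \quad \text{and} \quad \nu'(>y) \geq \nu(>y) \quad \text{for all integers } y \geq 0.
\]

\begin{proposition} \label{prop:compact}
    The laws in~$\cL_s$ that are supported on $\{-s,\dots,s\}$ form a compact set.
\end{proposition}
\begin{proof}
    Represent such a law~$\nu$ by a Lipschitz function~$f$, and delete all symbols of probability zero, so that $|f| \leq s$. For each coordinate, $\nu$ is a convex combination of the laws obtained by fixing that coordinate. Applying Carath\'eodory's theorem to one coordinate after another, we may assume that every factor has at most $2s+1$ symbols. There are now only finitely many choices for~$f$, and for each of them the law is a continuous function on a product of simplices.
\end{proof}

\section{A component covering many $s$-sets} \label{sec:lower}

This section is devoted to the following lower bound.

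\begin{lemma} \label{lem:main}
    Let $n \geq k$. Every $2$-edge-coloured complete $k$-graph on~$[n]$ has a component~$C$ with $|\partial C| \geq \left(h-\binom{s}{2}/n\right)\binom{n}{s}$.
\end{lemma}

We outline the argument for $t=k-1$ and $s=k$. Since the components form a tree, one of them separates $J(n,k)$ into pieces that each contain at most half of the $k$-sets. It is tempting to bound the size of this component by an isoperimetric inequality, but this does not give the right constant. For example, when $k=2$, a complete bipartite graph with parts of sizes $n/\sqrt{2}$ and $n-n/\sqrt{2}$ is such a separator, and its density is $\sqrt{2}-1<4/9$.

We therefore proceed in two steps. Suppose that all components have density less than~$h$. First we show that each component has a heavy branch in the tree. It follows that there are adjacent components $R$ and~$B$, each of which lies in a heavy branch of the other. Thus the cut between $R$ and~$B$ is nearly balanced, and the layer on one side of it lies in~$R$ while the layer on the other side lies in~$B$. Measuring distance from the cut gives a Lipschitz function that takes two consecutive central values with probability less than~$h$ each. In the second step, we show that if such a function exists, then one with a shifted binomial law exists. This contradicts the definition of~$h$.

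\subsection{The tree of components}

We begin with a parity form of the fact, underlying~\cite{LP}, that closed walks in the Johnson graph can be triangulated.

\begin{proposition} \label{prop:parity}
    Let $n \geq k$, and let $\omega \colon E(J(n,k)) \to \mathbb{F}_2$ sum to zero on every triangle. Then there is a function $g \colon V(J(n,k)) \to \mathbb{F}_2$ with $\omega(ef)=g(e)+g(f)$ for all adjacent $e$ and~$f$.
\end{proposition}
\begin{proof}
    We use induction on~$n$, the case $n=k$ being trivial. For $n>k$, define~$g$ on the $k$-subsets of $[n-1]$ by induction. If $n \in e$, then the neighbours~$e'$ of~$e$ with $n \notin e'$ form a non-empty clique. Hence $g(e')+\omega(ee')$ is the same for all of them, and we let $g(e)$ be this value. It remains to check adjacent sets $e$ and~$f$ that both contain~$n$. They form a triangle with $e'=(e \cup f)\setminus\{n\}$, so $\omega(ef)=\omega(ee')+\omega(fe')=g(e)+g(f)$.
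\end{proof}

Fix a $2$-edge-colouring of the complete $k$-graph on~$[n]$. Let~$T$ be the graph whose vertices are the components, in which distinct components $C$ and~$D$ are adjacent if $d(C,D)=1$. Adjacent components have different colours. The case $t=k-1$ of the next lemma is a restatement, for complete $k$-graphs, of~\cite[Lemma~3.6]{LP}.

\begin{lemma} \label{lem:tree}
    The graph~$T$ is a tree.
\end{lemma}
\begin{proof}
    As $J(n,k)$ is connected, so is~$T$. Let $RB$ be an edge of~$T$. For adjacent $k$-sets $e$ and~$f$, let $\omega(ef)=1$ if one is in~$R$ and the other is in~$B$, and let $\omega(ef)=0$ otherwise. Two members of any triangle have the same colour, and so lie in the same component. Thus $\omega$ sums to zero on the triangle. Let~$g$ be given by Proposition~\ref{prop:parity}.

    Suppose that $e$ and~$f$ have the same colour and $d(e,f) \leq m$. The $k$-sets on a shortest path from~$e$ to~$f$ are pairwise at distance at most~$m$, so they lie in at most one component of each colour. The path starts and ends in the same component, so it has an even number of steps with $\omega=1$. Hence $g(e)=g(f)$.

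    It follows that $g$ is constant on each component. Viewed as a function on $V(T)$, it changes value along the edge~$RB$ and along no other edge. So $RB$ lies on no cycle.
\end{proof}

For an edge $CD$ of~$T$, let $A(C,D)$ be the union of the components that lie on the same side of this edge as~$D$. Let $Z(C,D)$ be the family of $s$-sets~$S$ such that every $k$-set containing~$S$ is in $A(C,D)$.

\begin{lemma} \label{lem:distances}
    The following hold.
    \begin{enumerate}
        \item[\textup{(i)}] For each component~$C$, the families $Z(C,D)$, where $D$ ranges over the neighbours of~$C$, partition the $s$-sets outside~$\partial C$. Any two of them are at distance greater than~$\ell$.
        \item[\textup{(ii)}] Let $RB$ be an edge of~$T$, and put
        \[
            P=Z(B,R), \quad Q=Z(R,B), \quad P'=\bigcup_{D \neq B} Z(R,D), \quad Q'=\bigcup_{D \neq R} Z(B,D).
        \]
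        Then $d(P,Q)>q$, $d(P',Q)>q+m$, $d(P,Q')>q+m$ and $d(P',Q')>q+2m$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Any two $s$-sets $S$ and~$S'$ are contained in $k$-sets $e$ and~$e'$ with
    \begin{equation} \label{eq:lift}
        d(e,e') \leq \max\{0,\ d(S,S')-q\}.
    \end{equation}
    Indeed, if $d(S,S') \leq q$, then take $e=e' \supseteq S \cup S'$. Otherwise add $q$ vertices of $S' \setminus S$ to~$S$, and $q$ vertices of $S \setminus S'$ to~$S'$.

    The $k$-sets containing a given $s$-set induce a connected subgraph of $J(n,k)$. If none of them is in~$C$, then they all lie in a single $A(C,D)$. This gives the partition in~(i). Let $D$ and~$D'$ be distinct neighbours of~$C$. By Lemma~\ref{lem:tree}, any path in $J(n,k)$ from $A(C,D)$ to $A(C,D')$ meets both $D$ and~$D'$. These are distinct components of the same colour, so
    \begin{equation} \label{eq:branches}
        d(A(C,D),A(C,D'))>m.
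    \end{equation}
    Together with~\eqref{eq:lift}, this proves~(i), and hence the second and third inequalities in~(ii). The first follows from~\eqref{eq:lift}, as $A(B,R)$ and $A(R,B)$ are disjoint.

    For the last one, let $e \in A(R,D)$ and $f \in A(B,D')$, where $D \neq B$ and $D' \neq R$. A shortest path from~$e$ to~$f$ has a step from some $e^* \in R$ to some $f^* \in B$. By~\eqref{eq:branches}, both $d(e,f^*)$ and $d(e^*,f)$ are at least $m+1$. So $d(e,f)=d(e,f^*)+d(e^*,f)-1>2m$, and we apply~\eqref{eq:lift} once more.
\end{proof}

\subsection{Reduction to binomial laws}

Call $\nu \in \cL_s$ \emph{rigid} if it is not the centre of a two-dimensional disc contained in~$\cL_s$. That is, there are no linearly independent finitely supported $d_1,d_2 \colon \Z \to \mathbb{R}$ such that $\nu+x_1d_1+x_2d_2 \in \cL_s$ whenever $|x_1|$ and $|x_2|$ are small enough. Rigid laws have a very simple form.

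\begin{lemma} \label{lem:rigid}
    Every rigid $\nu \in \cL_s$ is the law of $F(\Bin(s',p))$, where $0 \leq s' \leq s$, $0<p<1$ and $F \colon \{0,\dots,s'\} \to \Z$ satisfies $F(y+1)-F(y) \in \{0,1\}$ for all $0 \leq y<s'$.
\end{lemma}
\begin{proof}
    Let $s'$ be minimal with $\nu \in \cL_{s'}$, and represent~$\nu$ by a Lipschitz step function~$f$ on $[0,1)^{s'}$. For each coordinate in turn, replace~$f$ on every line in that direction by its non-decreasing rearrangement. This preserves the law and the range of~$f$ on each such line. It also preserves every inequality of the form $f_1 \leq f_2+c$, with $c$ constant, between the restrictions $f_1,f_2$ of~$f$ to two such lines. So $f$ remains a Lipschitz step function, and monotonicity in earlier coordinates is retained. We may thus assume that $f$ is non-decreasing on a product of~$s'$ finite ordered sets whose symbols all have positive probability.

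    Consider the laws obtained by fixing the value of one given coordinate. Their convex hull lies in~$\cL_s$ and has~$\nu$ in its relative interior, so it has dimension at most~$1$. Hence $\nu$ is a convex combination of two of these laws, and we can discard all other symbols of this coordinate. Doing so for each coordinate in turn, we may assume that $f \colon \{0,1\}^{s'} \to \Z$ is non-decreasing and Lipschitz. Let $p_i$ be the probability that coordinate~$i$ equals~$1$. By the minimality of~$s'$, we have $0<p_i<1$.

    The lemma is now clear if $s' \leq 1$. Otherwise it suffices to show, for any two coordinates, that they have the same probability and that $f$ is symmetric in them. We treat coordinates $1$ and~$2$. For $z \in \{0,1\}^{s'-2}$ and $v \in \Z$, let
    \[
        L(z,v)=\{(x_1,x_2) \in \{0,1\}^2 \colon f(x_1,x_2,z) \geq v\}.
    \]
    As $f$ is non-decreasing, $L(z,v)$ is empty, or is all of $\{0,1\}^2$, or is one of
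    \[
        U_0=\{x_1=x_2=1\}, \quad U_1=\{x_1=1\}, \quad U_2=\{x_2=1\}, \quad U_3=U_1 \cup U_2.
    \]
    Let $\tau_i(v)$ be the probability, over~$z$, that $L(z,v)=U_i$, and let $\tau(v)$ be the probability that $L(z,v)=\{0,1\}^2$. Then
    \begin{equation} \label{eq:tails}
        \Prob(f \geq v)=\tau(v)+\sum_{i=0}^{3} \theta_i\tau_i(v),
    \end{equation}
    where $\theta=(\theta_0,\theta_1,\theta_2,\theta_3)$ equals $\theta^*=(p_1p_2,\ p_1,\ p_2,\ p_1+p_2-p_1p_2)$. We will vary~$\theta$ within the set
    \[
        \Theta=\left\{\theta \in [0,1]^4 \colon \theta_0 \leq \theta_1 \leq \theta_3,\ \ \theta_0 \leq \theta_2 \leq \theta_3,\ \ \theta_3 \geq 2\sqrt{\theta_0}-\theta_0\right\}.
    \]

    \begin{claim} \label{claim:realise}
        For every $\theta \in \Theta$, the right-hand side of~\eqref{eq:tails} defines a law $\nu_\theta \in \cL_{s'}$. If $\theta_0=0$ or $\theta_3=1$, then $\nu_\theta \in \cL_{s'-1}$.
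    \end{claim}
    \begin{proofclaim}
        The polynomial $x^2-(\theta_0+\theta_3)x+\theta_0$ has two roots $a \leq b$ in $[0,1]$. In the square $[0,1)^2$, let $U_0^*=\{x_1<a \text{ and } x_2<b\}$ and $U_3^*=\{x_1<a \text{ or } x_2<b\}$. These sets have areas $\theta_0$ and~$\theta_3$. For $i \in \{1,2\}$, choose a finite union of rectangles $U_i^*$ of area~$\theta_i$ with $U_0^* \subseteq U_i^* \subseteq U_3^*$. Obtain $L^*(z,v)$ from $L(z,v)$ by replacing each~$U_i$ by~$U_i^*$ and $\{0,1\}^2$ by $[0,1)^2$. This replacement preserves inclusions. So there is a function~$f^*$ on $[0,1)^2 \times \{0,1\}^{s'-2}$ with level sets $L^*(z,v)$, and its law is~$\nu_\theta$.

        If $z$ and~$z'$ differ in one coordinate, then $L(z,v+1) \subseteq L(z',v)$ for all~$v$, and the same holds for~$L^*$. Thus $f^*$ is Lipschitz in the last $s'-2$ coordinates. For fixed~$z$, either $f(\cdot,\cdot,z)$ takes at most two consecutive values, or it is a constant plus $x_1+x_2$. In the first case, $f^*(\cdot,\cdot,z)$ also takes at most two consecutive values. In the second, it is a constant plus the indicators of $x_1<a$ and of $x_2<b$. Hence $f^*$ is Lipschitz.

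        If $\theta_0=0$ or $\theta_3=1$, then $a=0$ or $b=1$. In this case $f^*(\cdot,\cdot,z)$ takes at most two consecutive values for every~$z$, so the first two coordinates can be merged into one.
    \end{proofclaim}

    \begin{claim} \label{claim:interior}
        No point~$\theta$ in the interior of~$\Theta$ satisfies $\nu_\theta=\nu$.
    \end{claim}
    \begin{proofclaim}
        Suppose that $\theta$ is such a point. Since $\nu$ is rigid, the non-negative vectors $\tau_0,\dots,\tau_3$ span a space of dimension at most~$1$. So $\nu_\theta$ depends only on a single linear combination of $\theta_0,\dots,\theta_3$ with non-negative coefficients. Move in straight lines from $(0,0,0,0)$ to $(0,0,0,1)$ and then to $(1,1,1,1)$. This path lies in~$\Theta$, and at some point~$\theta'$ on it the combination has the same value as at~$\theta$. As $\theta'_0=0$ or $\theta'_3=1$, Claim~\ref{claim:realise} gives $\nu=\nu_{\theta'} \in \cL_{s'-1}$. This contradicts the minimality of~$s'$.
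    \end{proofclaim}

    We have $0<\theta_0^*<\theta_i^*<\theta_3^*<1$ for $i \in \{1,2\}$. If $p_1 \neq p_2$, then also $\theta_3^*>2\sqrt{\theta_0^*}-\theta_0^*$, contrary to Claim~\ref{claim:interior}. So $p_1=p_2$, and $(\theta_0^*,\theta_3^*)$ lies on the strictly concave curve $\theta_3=2\sqrt{\theta_0}-\theta_0$. Let $(1,\gamma)$ be the direction of the tangent at this point. For small~$|x|$ and~$|y|$, the point $\theta^*+(x,y,0,\gamma x)$ lies in~$\Theta$, and it lies in the interior if $x \neq 0$.

    Suppose that $\tau_1 \neq 0$. By rigidity, $\tau_0+\gamma\tau_3=\lambda\tau_1$ for some real~$\lambda$. Taking a small $x \neq 0$ and $y=-\lambda x$ now contradicts Claim~\ref{claim:interior}. Hence $\tau_1=0$, and in the same way $\tau_2=0$. Every~$z$ has positive probability, so no $L(z,v)$ equals $U_1$ or~$U_2$. Therefore $f(1,0,z)=f(0,1,z)$ for all~$z$, as required.
\end{proof}

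Next we remove the function~$F$ and restore the number of trials to~$s$. The comparison of two binomial laws in the proof is a standard sign-change argument (compare~\cite{AS}).

\begin{lemma} \label{lem:wider}
    If $\nu \in \cL_s$ is rigid and $0<\nu(\leq 0)<1$, then some shifted binomial law is wider than~$\nu$.
\end{lemma}
\begin{proof}
    Let $F$, $s'$ and~$p$ be given by Lemma~\ref{lem:rigid}, and let $j$ be maximal with $F(j) \leq 0$. Then $j<s'$ and $F(j)=0$. We have $F(y) \geq y-j$ for $y \leq j$, and $0<F(y) \leq y-j$ for $y>j$. So the law of $\Bin(s',p)-j$ is wider than~$\nu$, and we are done if $s'=s$.

    If $s'<s$, choose $p' \in (0,1)$ with $\Prob(\Bin(s,p') \leq j)=\Prob(\Bin(s',p) \leq j)$. Let $\beta$ and~$\beta'$ be the mass functions of $\Bin(s',p)$ and $\Bin(s,p')$. For $0 \leq y \leq s'$, the ratio $\beta(y)/\beta'(y)$ is proportional to $\kappa^y\prod_{i=s'+1}^{s}(i-y)$ for some $\kappa>0$, and for $s'<y \leq s$ it is zero. By log-concavity, the set $I=\{y \in \{0,\dots,s\} \colon \beta(y) \geq \beta'(y)\}$ is an interval.

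    The function $\beta-\beta'$ sums to zero on each of $\{0,\dots,j\}$ and $\{j+1,\dots,s\}$. So $I$ meets both of these sets, and hence contains $j$ and~$j+1$. It follows that $\sum_{y \leq x}(\beta(y)-\beta'(y)) \leq 0$ for $x \leq j$, and that $\sum_{y>x}(\beta(y)-\beta'(y)) \leq 0$ for $x \geq j$. Thus the law of $\Bin(s,p')-j$ is wider than that of $\Bin(s',p)-j$.
\end{proof}

We will apply the last two lemmas in the following form.

\begin{corollary} \label{cor:reduce}
    Let $\cK$ be the set of laws in~$\cL_s$ that satisfy a given finite system of non-strict linear inequalities. Suppose that $\cK \neq \varnothing$ and that
    \begin{enumerate}
        \item[\textup{(a)}] all but two of the inequalities hold strictly throughout~$\cK$;
        \item[\textup{(b)}] $0<\nu(\leq 0)<1$ for every $\nu \in \cK$;
        \item[\textup{(c)}] every law in~$\cL_s$ that is wider than a member of~$\cK$ belongs to~$\cK$.
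    \end{enumerate}
    Then $\cK$ contains a shifted binomial law.
\end{corollary}
\begin{proof}
    Write the two exceptional inequalities as $\varphi_1(\nu) \leq c_1$ and $\varphi_2(\nu) \leq c_2$, with $\varphi_1,\varphi_2$ linear. By~(b), all members of~$\cK$ are supported on $\{-s,\dots,s\}$, so $\cK$ is compact by Proposition~\ref{prop:compact}. Choose $\nu \in \cK$ to minimise $\varphi_1+\varphi_2$ and, subject to this, to maximise $\sum_y \nu(y)^2$.

    Suppose that $\nu$ is not rigid. The plane of directions of the corresponding disc contains some $d_0 \neq 0$ with $\varphi_1(d_0)=0$ and $\varphi_2(d_0) \leq 0$. By~(a), we have $\nu+xd_0 \in \cK$ for small $x>0$, so $\varphi_2(d_0)=0$ by the choice of~$\nu$. But then both $\nu+xd_0$ and $\nu-xd_0$ lie in~$\cK$ and minimise $\varphi_1+\varphi_2$, and one of them has a larger sum of squares than~$\nu$. This contradiction shows that $\nu$ is rigid. Lemma~\ref{lem:wider} and~(c) finish the proof.
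\end{proof}

\subsection{Two inequalities for Lipschitz functions}

For a binomial law, we need to know that an interval which lies to the left of the most likely position has the smaller of its two tails on the left.

\begin{proposition} \label{prop:tails}
    Let $0<p<1$, let $Y \sim \Bin(s,p)$ and let $\beta(y)=\Prob(Y=y)$. If $1 \leq u<v \leq s$ and $\beta(u) \leq \beta(v)$, then $\Prob(Y<u) \leq \Prob(Y \geq v)$.
\end{proposition}
\begin{proof}
    For $i \geq 0$, let $a_i=\beta(v+i)$ and $b_i=\beta(u-1-i)$. We must show that $\sum_i (a_i-b_i) \geq 0$. For $y \in [s]$, let
    \[
        \rho(y)=\frac{\beta(y)}{\beta(y-1)}=\frac{p(s+1-y)}{(1-p)y}.
    \]
    This function is decreasing, and $\prod_{y=u+1}^{v}\rho(y) \geq 1$ by assumption. So $\rho(u) \geq 1$ and $a_0 \geq b_0$.

    We first study the signs of $a_i-b_i$. Let $c=(u+v)/2$ and
    \[
        g(\delta)=\rho(c-\delta)\rho(c+\delta)=\left(\frac{p}{1-p}\right)^2 \frac{(s+1-c)^2-\delta^2}{c^2-\delta^2}.
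    \]
    As long as $a_i$ and~$b_i$ are positive, we have $(a_i/b_i)^2=\prod_{y=u-i}^{v+i}g(|y-c|)$. If $u+v \leq s+1$, then $g$ is non-decreasing, and $a_i>0$ whenever $b_i>0$. Since $a_0/b_0 \geq 1$, all factors that enter the product after $i=0$ are at least~$1$. So $a_i \geq b_i$ for all~$i$, and we are done. We may therefore assume that $u+v>s+1$. Then $g$ is decreasing, and $b_i>0$ whenever $a_i>0$. Once $a_i/b_i$ is less than~$1$, all later factors are less than~$1$. Hence there is some $i_0 \geq 0$ with
    \begin{equation} \label{eq:signs}
        a_i \geq b_i \text{ for } i \leq i_0 \quad \text{and} \quad a_i \leq b_i \text{ for } i>i_0.
    \end{equation}

    Next we bound the mean of~$Y$. Let $H$ be the harmonic mean of $u+1,\dots,v$. By the inequality of arithmetic and geometric means, the average of $\rho(u+1),\dots,\rho(v)$ is at least~$1$, which rearranges to $(s+1)p \geq H$. By the convexity of~$1/y$ and as $v \geq u+1$,
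    \[
        H \geq \frac{2(u+1)v}{u+v+1} \geq \frac{(2u+1)v}{u+v} \geq \frac{(2u-1)v}{u+v}+1.
    \]
    Since $sp \geq H-1$, we obtain $sp \geq u$ and $sp(u+v) \geq (2u-1)v$. Therefore the numbers $\xi_i=(sp-u+1+i)/u$ are positive and increasing, and they satisfy $\xi_i \geq (v+i-sp)/v$ for all $i \geq 0$.

    Finally, we have $(y-sp)\beta(y)=(1-p)\bigl(y\beta(y)-(y+1)\beta(y+1)\bigr)$ for all~$y$. Summing this over $y \geq v$ and over $y<u$ gives
    \[
        \sum_i \xi_i a_i \geq \sum_i \frac{v+i-sp}{v}\,a_i=(1-p)\beta(v) \geq (1-p)\beta(u)=\sum_i \xi_i b_i.
    \]
    By~\eqref{eq:signs}, it follows that $\xi_{i_0}\sum_i(a_i-b_i) \geq \sum_i \xi_i(a_i-b_i) \geq 0$.
\end{proof}

\begin{proposition} \label{prop:window}
    Let $\nu$ be a shifted binomial law. If $\max_i w_i(\nu)$ is attained at some $i \geq 1$, then $\nu(\leq 0) \leq (1-h)/2$. If it is attained at some $i \leq -1$, then $\nu(>\ell) \leq (1-h)/2$.
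\end{proposition}
\begin{proof}
    The reflection $y \mapsto \ell+1-y$ maps shifted binomial laws to shifted binomial laws and exchanges the two statements, so we only prove the first. Let $\nu$ be the law of $Y-j$, where $Y \sim \Bin(s,p)$, and put $u=j+1$. Thus $\nu(\leq 0)=\Prob(Y<u)$, and we may assume that $u \geq 1$.

    Decreasing~$p$ does not decrease $\Prob(Y<u)$, and when $p=0$ we have $w_i=0$ for all $i \geq 0$. By continuity, we may therefore assume that the maximum is attained both at some $i \leq 0$ and at some $i \geq 1$. Then $p>0$. If $p=1$, then $\nu(\leq 0)=0$, so assume that $p<1$.

    The sequence $W(y)=\Prob(y \leq Y<y+\ell)$ is log-concave, being a convolution of two log-concave sequences, and so it is unimodal. Since $w_i(\nu)=W(u+im)$, it follows that $W(u)=\max_i w_i(\nu) \geq h$ and that $W(u+1) \geq W(u)$. The first fact gives $u \leq s$. The second gives $\Prob(Y=u+\ell) \geq \Prob(Y=u)>0$. By Proposition~\ref{prop:tails} with $v=u+\ell$, we have $\nu(\leq 0) \leq \nu(>\ell)$. These two tails sum to $1-W(u) \leq 1-h$.
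\end{proof}

We can now prove the two inequalities that will be applied to the tree. The first concerns one component and the second concerns two adjacent components.

\begin{lemma} \label{lem:iso}
    Let $0 \leq \eta<h$ and $\alpha=(1-\eta)/2$.
    \begin{enumerate}
        \item[\textup{(i)}] No $\nu \in \cL_s$ satisfies $\nu(\leq 0) \geq \alpha$ and $\nu(>\ell) \geq \alpha$.
        \item[\textup{(ii)}] No $\nu \in \cL_s$ satisfies $w_{-1}(\nu) \leq \eta$, $w_0(\nu) \leq \eta$, $\nu(\leq 0) \geq \alpha$ and $\nu(>q) \geq \alpha$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Note that $\alpha>(1-h)/2 \geq 0$. Suppose that (i) fails. By Corollary~\ref{cor:reduce}, some shifted binomial law~$\nu$ satisfies both inequalities. Then $w_0(\nu) \leq 1-2\alpha<h$, so $\max_i w_i(\nu)$ is attained at some $i \neq 0$. By Proposition~\ref{prop:window}, one of $\nu(\leq 0)$ and $\nu(>\ell)$ is less than~$\alpha$, a contradiction.

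    Now suppose that the set~$\cK$ of laws in~$\cL_s$ satisfying the four inequalities in~(ii) is non-empty. We have
    \[
        w_{-1}(\nu)=1-\nu(\leq -m)-\nu(>q) \quad \text{and} \quad w_0(\nu)=1-\nu(\leq 0)-\nu(>\ell).
    \]
    So conditions (b) and~(c) of Corollary~\ref{cor:reduce} hold. If some $\nu \in \cK$ had $\nu(\leq 0)=\alpha$, then $\nu(>\ell) \geq 1-\alpha-\eta=\alpha$, contrary to~(i). Similarly, $\nu(>q)=\alpha$ would give $\nu(\leq -m) \geq \alpha$, contrary to~(i) for the translate of~$\nu$ by~$m$. Thus the last two inequalities are strict throughout~$\cK$, and (a) holds too.

    Hence $\cK$ contains a shifted binomial law~$\nu$. As $\eta<h$, the maximum of $w_i(\nu)$ is attained at some $i \geq 1$ or at some $i \leq -2$. In the first case, Proposition~\ref{prop:window} gives $\nu(\leq 0)<\alpha$. In the second case, applying it to the translate of~$\nu$ by~$m$ gives $\nu(>q)<\alpha$. Both contradict $\nu \in \cK$.
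\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
    Let $\mu$ be the uniform measure on $\Omega=[n]^s$, and let $\dist$ denote Hamming distance on~$\Omega$. We identify a family of $s$-sets with the set of all orderings of its members. The Hamming distance between orderings of $S$ and~$S'$ is at least $d(S,S')$, so the lower bounds in Lemma~\ref{lem:distances} also hold for~$\dist$.

    For a component~$C$, let $Y(C)=\Omega \setminus \bigcup_D Z(C,D)$. By Lemma~\ref{lem:distances}(i), each tuple in $Y(C)$ has a repeated entry or is an ordering of a member of~$\partial C$. Hence
    \[
        \mu(Y(C)) \leq |\partial C|\Big/\binom{n}{s}+\binom{s}{2}\Big/n.
    \]
    So it is enough to show that $\eta=\max_C \mu(Y(C))$ is at least~$h$. Suppose that $\eta<h$, and let $\alpha=(1-\eta)/2$.

    \begin{claim} \label{claim:heavy}
        Every component~$C$ has a neighbour~$D$ in~$T$ with $\mu(Z(C,D)) \geq \alpha$.
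    \end{claim}
    \begin{proofclaim}
        Suppose not. The measure of $Y(C)$ under a product measure is linear in each factor. So we can move the first factor of~$\mu$ along a line segment to a suitable point mass without ever increasing the measure of $Y(C)$. We then do the same for the other factors in turn. This gives a continuous path of product measures, along which $Y(C)$ has measure at most $\eta<1$. The path ends at a point mass, which must therefore lie in some $Z(C,D)$.

        By continuity, there are a measure~$\mu'$ on the path and a neighbour~$D$ of~$C$ with $\mu'(Z(C,D))=\alpha$. The other sets $Z(C,D')$ then have total measure at least $1-\alpha-\eta=\alpha$. The Lipschitz function $x \mapsto \dist(x,Z(C,D))$ vanishes on $Z(C,D)$, and it exceeds~$\ell$ on these other sets by Lemma~\ref{lem:distances}(i). Its law under~$\mu'$ contradicts Lemma~\ref{lem:iso}(i).
    \end{proofclaim}

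    Let each component~$C$ select an edge $CD$ of~$T$ as in Claim~\ref{claim:heavy}. A tree has more vertices than edges, so some edge $RB$ is selected by both of its ends. Define $P$, $Q$, $P'$ and~$Q'$ as in Lemma~\ref{lem:distances}(ii). Then $\mu(P) \geq \alpha$ and $\mu(Q) \geq \alpha$. Consider the Lipschitz function
    \[
        f(x)=\min\{\dist(x,P),\ \dist(x,P')-m\},
    \]
    where the second term is omitted if $P'$ is empty. By its definition and Lemma~\ref{lem:distances}(ii),
    \[
        f \leq -m \text{ on } P', \qquad f \leq 0 \text{ on } P, \qquad f>q \text{ on } Q, \qquad f>\ell \text{ on } Q'.
    \]
    Let $\nu$ be the law of~$f$ under~$\mu$. Then $\nu(\leq 0) \geq \alpha$ and $\nu(>q) \geq \alpha$. If $-m<f(x) \leq q$, then $x \notin P' \cup Q$, which means that $x \in Y(R)$. If $0<f(x) \leq \ell$, then $x \notin P \cup Q'$, which means that $x \in Y(B)$. Thus $w_{-1}(\nu) \leq \eta$ and $w_0(\nu) \leq \eta$. This contradicts Lemma~\ref{lem:iso}(ii).
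\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:end}

The extremal colourings are striped according to the size of the intersection with a fixed set. For $m=1$ they are the familiar parity colourings, which also give the lower bounds for Ramsey numbers of tight cycles (see~\cite{Pfenninger}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The lower bound is Lemma~\ref{lem:main}. For the upper bound, let $p$ and~$j$ attain the minimum in~\eqref{eq:h}, and fix $X \subseteq [n]$ with $|X|=\lfloor pn \rfloor$. The \emph{index} of a $k$-set~$e$ is the integer~$i$ with
    \[
        im+q<|e \cap X|-j \leq (i+1)m+q.
    \]
    Colour~$e$ red if its index is even, and blue if it is odd. If $e$ and~$f$ have the same colour and different indices, then $|e \cap X|$ and $|f \cap X|$ differ by more than~$m$, so $|e \cap f|<t$. Hence all edges of a component~$C$ have the same index~$i$. Every $S \in \partial C$ is obtained from such an edge by deleting $q$ vertices, so $im<|S \cap X|-j \leq im+\ell$. For a uniformly random $s$-set~$S$, the law of $|S \cap X|$ is within $O(1/n)$ of $\Bin(s,p)$ in total variation. Therefore $|\partial C| \leq (h+O(1/n))\binom{n}{s}$.

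    Finally, let $2s \leq k$, and suppose that in some colouring no component covers all $s$-sets. By Lemma~\ref{lem:distances}(i), each component~$C$ has a neighbour~$D$ with $Z(C,D) \neq \varnothing$. As before, $T$ has an edge $RB$ for which both $Z(R,B)$ and $Z(B,R)$ are non-empty. By Lemma~\ref{lem:distances}(ii), these families are at distance greater than $q \geq s$. This is impossible for families of $s$-sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
    When $t=k-1$ and $s=k$, we have $m=\ell=1$, so $h=\min_p \max_y \Prob(\Bin(k,p)=y)$. For $p$ between $y/(k+1)$ and $(y+1)/(k+1)$, the most likely value is~$y$, and its probability is log-concave in~$p$. So the minimum is attained at $p=y/(k+1)$ for some $y \in [k]$. The maximum probability there is
    \[
        \binom{k}{y}\frac{y^y(k+1-y)^{k-y}}{(k+1)^k}=\frac{k!}{(k+1)^k}\,\gamma_y\gamma_{k+1-y}, \quad \text{where } \gamma_y=\frac{y^y}{y!}.
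    \]
    Since $\gamma_{y+1}/\gamma_y=(1+1/y)^y$ is increasing, the product $\gamma_y\gamma_{k+1-y}$ is smallest at $y=\lceil k/2 \rceil$. Thus $h=h_k$, and the corollary follows from Theorem~\ref{thm:main}.
\end{proof}

The restriction to two colours enters through Lemma~\ref{lem:tree}, where every triangle of the Johnson graph has to meet at most two components. Our argument therefore does not determine $M(n,r,k,t,s)$ for any fixed $r \geq 3$.

\end{document}
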